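\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[a4paper,hscale=0.7,vscale=0.7,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cac}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\co}{\mathcal O}
\newcommand{\crr}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\iou}{\int_0^1}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for pathwise second order SDEs]{Pathwise second order SDEs: a short proof of well-posedness and absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
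This note concerns the Dirichlet problem on $[0,1]$ for a second order equation with multiplicative H\"older noise and a localized diffusion coefficient. Quer-Sardanyons and Tindel proved that it has a unique solution, and that for a fractional Brownian noise with $H>1/2$ this solution is Malliavin differentiable and has a density away from the origin. We give a short proof of their theorem. We first solve the equation in $H^1_0$, where its linearization is symmetric. We then observe that the Malliavin derivative of the solution at time $t$ has a corner at $t$, and hence cannot vanish identically. This yields the density for every $H\in(0,1)$, with no need to modify the localization.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The solution of a stochastic boundary value problem depends on the whole trajectory of the noise, so that methods based on adaptedness do not apply to it. For second order equations with Brownian noise, we refer to \cite{NP,CP} for the additive case and to \cite{AbN} for a noise multiplying the velocity. In \cite{QT}, Quer-Sardanyons and Tindel treated the equation $-z_t''=\sigma(z_t)\dot x_t$ with $z_0=z_1=0$, where $\sigma$ is nonlinear and $x$ is a H\"older path of arbitrary exponent. (The sign is immaterial, since $\sigma$ may be replaced by $-\sigma$.) They multiply $\sigma$ by a cutoff $G_M(x)$, which vanishes when a fractional Sobolev norm of $x$ is large, and study the integral equation
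\begin{equation}\label{eq:main}
z_t=G_M(x)\iou K(t,\xi)\,\sigma(z_\xi)\,dx_\xi,\qquad K(t,\xi)=t\wedge\xi-t\xi .
\end{equation}
Two cutoffs appear in \cite{QT}, the second being designed for the study of densities. Both depend on parameters $\gamma,p,M$ and are recalled in Definition \ref{def:cutoff}.

\smallskip

Our purpose is to give a short proof of the following statement, which contains \cite[Theorem 1.1]{QT}.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1)$, $p\ge1$ and $M>0$, and let $G_M$ be either of the two cutoffs. Suppose that $\sigma\in\cac^2(\R)$ satisfies
\begin{equation}\label{eq:small}
\|\sigma^{(j)}\|_\infty\le\theta:=\frac{1-2^{-\gamma}}{32\,(M+1)},\qquad j=0,1,2.
\end{equation}

\noindent
\emph{(1)} For every $x\in\cac^\gamma$ and $\kappa\in(1-\gamma,1)$, equation \eqref{eq:main} has exactly one solution $z\in\cac^\kappa$. It is continuously differentiable, with $\|z'\|_\infty\le1$.

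\smallskip
\noindent
\emph{(2)} Let $x$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and let $\gamma+2/p<H$. Then $z_t\in\D^{1,2}$ for all $t\in[0,1]$. If $H>1/2$, the integral in \eqref{eq:main} is a Stratonovich integral, equal to a Skorohod integral plus a trace term.

\smallskip
\noindent
\emph{(3)} In the setting of \emph{(2)}, with any $H\in(0,1)$, assume that $\sigma$ has no zero. Then for all $t\in(0,1)$ the restriction of the law of $z_t$ to $\R\setminus\{0\}$ is absolutely continuous.
\end{theorem}

The condition $\gamma+2/p<H$ on the parameters of the cutoff is the one imposed in the detailed statements of \cite[Section 4]{QT}. The theorem of \cite{QT} assumes in addition that $\sigma\in\cac^4$ and $H>1/2$, and its third part requires $\inf|\sigma|>0$ and the second cutoff. An extension to $H<1/2$ is anticipated there.

\smallskip

The only earlier proof known to us is the original one. We depart from it in two ways.

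\smallskip
\noindent
\textbf{(i)} We work in the Hilbert space $H^1_0$ instead of a H\"older space. After an integration by parts, only the supremum norm of the noise matters. Moreover, $K$ is the reproducing kernel of $H^1_0$ and the linearized equation is symmetric. The derivative of $z_t$ with respect to the noise is then obtained in one line, without any Fubini theorem for iterated Young integrals.

\smallskip
\noindent
\textbf{(ii)} The main difficulty in \cite{QT} is that the Malliavin derivative $\cd_sz_t$ is a sum of two terms, one of them produced by the cutoff, and these might cancel. They are compared there in size, for $s$ near $0$. This calls for the second cutoff, a variant of Garsia's lemma and lower bounds for a linear equation. We compare their regularity at $s=t$. The term produced by the cutoff is continuously differentiable in $s$, whereas the other one inherits the corner of $K(t,\cdot)$. Cancellation is thus impossible, and no lower bound is needed.

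\smallskip

Several ingredients are borrowed. The cutoffs and the use of a contraction come from \cite{QT}, where it is also noticed that the solution is Lipschitz. As in that paper, we follow \cite{NS} in reaching the Malliavin derivative through the implicit function theorem. Defining a white noise potential on $H^1_0$ by integration by parts goes back at least to Fukushima and Nakao \cite{FN}; see also \cite{SS} for linear operators with distributional potentials. The corner of the Green function is a classical feature of Sturm--Liouville theory. No result of \cite{QT} is used below. Besides elementary analysis, we rely on Young's estimate and on the textbook facts stated at the beginning of Section~\ref{sec:fbm}.

\smallskip

The note is organized as follows. Section \ref{sec:existence} proves part (1). Section \ref{sec:diff} computes the derivative of the solution with respect to $x$. Parts (2) and (3) are deduced in Section \ref{sec:fbm}. Condition \eqref{eq:small} is assumed throughout, and $C$ denotes constants that depend neither on the driving path nor on the time variables.

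\section{Existence and uniqueness}\label{sec:existence}

We rewrite \eqref{eq:main} in $H^1_0$, check that the cutoff bounds the noise uniformly, and apply the contraction principle.

\subsection{Weak formulation}

We write $\cac$, $\cac^\gamma$ and $\cac^1$ for the continuous, $\gamma$-H\"older and continuously differentiable functions on $[0,1]$. The norm $\|\cdot\|_\gamma$ is the sum of the supremum norm and the H\"older seminorm. Let $W$ be the Banach algebra of absolutely continuous functions $f$ with $f'\in L^2(0,1)$, normed by $\|f\|_W=\|f\|_\infty+\|f'\|_{L^2}$. We work in the Hilbert space
\[
V=H^1_0=\{v\in W:\ v_0=v_1=0\},\qquad \langle v,w\rangle=\iou v'_\xi w'_\xi\,d\xi,
\]
whose norm is denoted by $\|\cdot\|$. The function $K_t=K(t,\cdot)$ belongs to $V$, and
\begin{equation}\label{eq:K}
K_t'=\1_{[0,t]}-t,\qquad \langle v,K_t\rangle=v_t,\qquad \|K_t\|^2=t(1-t).
\end{equation}
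In particular $\|v\|_\infty\le\frac12\|v\|$ and $\|v\|_W\le\frac32\|v\|$ for $v\in V$.

\smallskip

Integrals $\int f\,dy$ are limits of left-point Riemann sums. For $f\in W$ and $y\in\cac$ they exist in the Riemann--Stieltjes sense and can be integrated by parts, so that
\begin{equation}\label{eq:ibp}
\iou v\,dy=-\iou v'_\xi\,y_\xi\,d\xi,\qquad v\in V,\ y\in\cac.
\end{equation}
For $f\in\cac^\kappa$ and $y\in\cac^\gamma$ with $\gamma+\kappa>1$, they exist by Young's theorem \cite{Y}, and
\begin{equation}\label{eq:young}
\Big|\int_a^b f\,dy-f_a(y_b-y_a)\Big|\le C\|f\|_\kappa\|y\|_\gamma\,(b-a)^{\gamma+\kappa}.
\end{equation}
This second case is only needed because uniqueness is asserted in $\cac^\kappa$.

\begin{lemma}\label{lem:I}
Let $(f,y)$ belong to $W\times\cac$, or to $\cac^\kappa\times\cac^\gamma$ with $\gamma+\kappa>1$. Set $I(f,y)_t=\iou K_tf\,dy$ and $F_t=\int_0^tf\,dy$. Then $I(f,y)\in V\cap\cac^1$, its derivative is $\iou F_\xi\,d\xi-F$, and
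\begin{equation}\label{eq:weak}
\langle I(f,y),v\rangle=\iou vf\,dy,\qquad v\in V.
\end{equation}
In the first case we also have $\|I(f,y)\|\le\|f\|_W\|y\|_\infty$.
\end{lemma}

\begin{proof}
The remainder $F_b-F_a-f_a(y_b-y_a)$ equals $\int_a^b(y_b-y_\xi)f'_\xi\,d\xi$ in the first case, and obeys \eqref{eq:young} in the second. In both cases $F$ is continuous, and the sum of the absolute values of the remainders along a partition tends to $0$ with the mesh. Comparing Riemann sums, we get
\[
\iou vf\,dy=\iou v\,dF=-\iou v'_\xi F_\xi\,d\xi,\qquad v\in V.
\]
The choice $v=K_t$ gives $I(f,y)_t=t\iou F_\xi\,d\xi-\int_0^tF_\xi\,d\xi$. This proves the first two claims, and \eqref{eq:weak} follows because $v'$ has mean zero. Finally, if $f\in W$, then by \eqref{eq:ibp} the right-hand side of \eqref{eq:weak} is at most $\|(vf)'\|_{L^2}\|y\|_\infty\le\|v\|\,\|f\|_W\|y\|_\infty$.
\end{proof}

\begin{remark}
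The same comparison of Riemann sums gives $\iou\xi f_\xi\,dy_\xi=F_1-\iou F_\xi\,d\xi$, so that $I(f,y)'_t=\int_t^1f\,dy-\iou\xi f_\xi\,dy_\xi$. Hence \eqref{eq:main} is equivalent to the formulation by increments, with $z_0=0$, which is also used in \cite{QT}.
\end{remark}

\subsection{The cutoff}

The two cutoffs of \cite{QT} differ only by a domain of integration, and we handle them together.

\begin{definition}\label{def:cutoff}
Let $\Delta$ be either the square $[0,1]^2$ or the sector $\{(\eta,\zeta):0\le\eta\le\zeta\le4\eta\wedge1\}$. Let $\varphi:[0,\infty)\to[-1,1]$ be continuously differentiable and vanish on $[M+1,\infty)$, and put $\varphi(\infty)=0$. For $x\in\cac$ we set
\[
N(x)=\iint_\Delta\frac{|x_\zeta-x_\eta|^{2p}}{|\zeta-\eta|^{2\gamma p+2}}\,d\eta\,d\zeta,
\qquad G_M(x)=\varphi(N(x)).
\]
\end{definition}

In order to localize the equation one takes $\varphi=1$ on $[0,M]$, but this plays no role in the proofs. The bound $|\varphi|\le1$ is a normalization, since a constant factor can be moved from $\varphi$ to $\sigma$. We need only the following weak form of Garsia's inequality, which we prove by the classical telescoping of averages (see \cite{Ca}).

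\begin{lemma}\label{lem:osc}
If $x\in\cac$ and $N(x)\le M+1$, then $\|x-x_0\|_\infty<1/(4\theta)$.
\end{lemma}

\begin{proof}
Fix $t\in[0,1]$, and for $n\ge0$ let $m_n$ be the average of $x$ over $J_n=(1-2^{-n})t+2^{-n}[\frac12,1]$. Then $m_n\to x_t$, and $m_0$ does not depend on $t$. Both $J_n$ and $J_{n+1}$ lie in $(1-2^{-n})t+2^{-n}[\frac14,1]$, and any two points $\eta\le\zeta$ of this interval satisfy $(\eta,\zeta)\in\Delta$ and $\zeta-\eta\le2^{-n}$. Jensen's inequality therefore gives
\[
|m_{n+1}-m_n|^{2p}\le2^{2n+3}\iint_{J_n\times J_{n+1}}|x_\zeta-x_\eta|^{2p}\,d\eta\,d\zeta
\le16\cdot2^{-2\gamma pn}N(x).
\]
Thus $|m_{n+1}-m_n|\le4\cdot2^{-\gamma n}\sqrt{M+1}$. Summing over $n$, once for $t$ and once for $0$, we obtain $|x_t-x_0|\le8\sqrt{M+1}/(1-2^{-\gamma})<1/(4\theta)$.
\end{proof}

Let $\co=\{y\in\cac:\|y\|_\infty<1/(4\theta)\}$. By Lemma \ref{lem:osc}, equation \eqref{eq:main} takes the form
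\begin{equation}\label{eq:reduced}
z=I(\sigma(z),y),\qquad\text{with}\quad y=Y(x):=G_M(x)\,(x-x_0)\in\co.
\end{equation}

\subsection{The fixed point}

We now solve this equation for an arbitrary $y\in\co$.

\begin{proposition}\label{prop:S}
For every $y\in\co$, the equation $z=I(\sigma(z),y)$ has a unique solution $z=S(y)$ in $V$. It satisfies $\|z\|\le1$, and the operator $Aw=I(\sigma'(z)w,y)$ has norm at most $3/4$ on $V$. The map $S:\co\to V$ is continuously Fr\'echet differentiable, with
\begin{equation}\label{eq:DS}
DS(y)k=(\Id-A)^{-1}I(\sigma(z),k),\qquad k\in\cac.
\end{equation}
\end{proposition}

\begin{proof}
The map $z\mapsto\sigma'(z)$ is continuous from $V$ to $W$, because $(\sigma'(z))'=\sigma''(z)z'$ and convergence in $V$ implies uniform convergence. Since $W$ is a Banach algebra, the identity $\sigma(z+w)-\sigma(z)=w\iou\sigma'(z+rw)\,dr$ shows that $z\mapsto\sigma(z)$ is of class $C^1$ from $V$ to $W$. As $I$ is bounded and bilinear, $T(z,y)=I(\sigma(z),y)$ is of class $C^1$ from $V\times\co$ to $V$, with $D_zT(z,y)w=I(\sigma'(z)w,y)$.

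By \eqref{eq:small}, both $\|\sigma(z)\|_W$ and $\|\sigma'(z)\|_W$ are at most $\theta(1+\|z\|)$. Lemma \ref{lem:I} then yields
\[
\|T(z,y)\|\le\tfrac14(1+\|z\|),\qquad \|D_zT(z,y)w\|\le\tfrac38(1+\|z\|)\,\|w\|.
\]
The first bound shows that the closed unit ball of $V$ is invariant under $T(\cdot,y)$ and contains all its fixed points. The second shows that $T(\cdot,y)$ is a $\frac34$-contraction of that ball. This gives existence, uniqueness and the bound on $A$. Since $\Id-A$ is invertible, the implicit function theorem applied to $z-T(z,y)$ gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
Let $y=Y(x)\in\co\cap\cac^\gamma$. The function $z=S(y)$ solves \eqref{eq:reduced}, and belongs to $\cac^1\subset\cac^\kappa$ by the first case of Lemma \ref{lem:I}. If $\tilde z\in\cac^\kappa$ is any solution, then $\sigma(\tilde z)\in\cac^\kappa$, so $\tilde z\in V$ by the second case, and $\tilde z=z$. Lastly,
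\[
F_t=\int_0^t\sigma(z)\,dy=\sigma(z_t)y_t-\int_0^t\sigma'(z_\xi)z'_\xi\,y_\xi\,d\xi
\]
is bounded by $2\theta\|y\|_\infty\le\frac12$, whence $\|z'\|_\infty\le2\|F\|_\infty\le1$.
\end{proof}

\section{Differentiability with respect to the driving path}\label{sec:diff}

In this section we fix $\alpha$ with $\gamma+2/p<\alpha<1$, and differentiate $z(x)=S(Y(x))$ on $\cac^\alpha$. We begin with the cutoff. What matters is that its derivative is represented by a $\cac^1$ function.

\begin{lemma}\label{lem:mu}
The map $N:\cac^\alpha\to\R$ is continuously Fr\'echet differentiable. For each $x\in\cac^\alpha$ there is $\mu\in V\cap\cac^1$ such that $DN(x)h=\iou\mu\,dh$ for all $h\in\cac^\alpha$, and $\|\mu\|\le C\|x\|_\alpha^{2p-1}$.
\end{lemma}

\begin{proof}
We have $N(x)=\iint_\Delta|Lx|^{2p}$, where $Lx(\eta,\zeta)=(x_\zeta-x_\eta)/|\zeta-\eta|^{\gamma+1/p}$ defines a bounded linear map from $\cac^\alpha$ to $\cac([0,1]^2)$. Hence $N$ is of class $C^1$, and
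\[
DN(x)h=\iint_\Delta\rho(\eta,\zeta)(h_\zeta-h_\eta)\,d\eta\,d\zeta,\qquad
\rho(\eta,\zeta)=2p\,\frac{|x_\zeta-x_\eta|^{2p-2}(x_\zeta-x_\eta)}{|\zeta-\eta|^{2\gamma p+2}}.
\]
Since $(2p-1)\alpha-2\gamma p-2>1$, we have $|\rho(\eta,\zeta)|\le2p\|x\|_\alpha^{2p-1}|\zeta-\eta|$. So $\rho$, extended by $0$ on the diagonal, is continuous on $[0,1]^2$. Now $DN(x)h=\iou\nu_sh_s\,ds$ with
\[
\nu_s=\int_{\{\eta:(\eta,s)\in\Delta\}}\rho(\eta,s)\,d\eta-\int_{\{\zeta:(s,\zeta)\in\Delta\}}\rho(s,\zeta)\,d\zeta.
\]
The domains of integration are both $[0,1]$ for the square, and are $[s/4,s]$ and $[s,4s\wedge1]$ for the sector. Thus $\nu$ is continuous and bounded by $4p\|x\|_\alpha^{2p-1}$. Taking $h=1$ shows that it has mean zero. By \eqref{eq:ibp}, the function $\mu_s=-\int_0^s\nu_r\,dr$ has the required properties.
\end{proof}

The next theorem contains everything that we shall need about the derivative of the solution.

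\begin{theorem}\label{thm:Phi}
The map $x\mapsto z=z(x)$ is continuously Fr\'echet differentiable from $\cac^\alpha$ to $V$. For $t\in[0,1]$ and $h\in\cac^\alpha$ we have $Dz_t(x)h=\iou\Phi^t\,dh$, where the functions $\Phi^t=\Phi^t(x)\in V$ satisfy:
\begin{itemize}
\item[(a)] $t\mapsto\Phi^t$ is continuous with values in $V$, and $\|\Phi^t\|\le C(1+\|x\|_\alpha^{2p-1})$;
\item[(b)] $\Phi^t-G_M(x)\,\sigma(z)K_t$ belongs to $\cac^1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $y=Y(x)$, let $A$ be as in Proposition \ref{prop:S}, and set $q^t=(\Id-A)^{-1}K_t$. This is the Green function of the linearized equation. By \eqref{eq:weak} we have $\langle Aw,v\rangle=\iou\sigma'(z)vw\,dy$, so $A$ is symmetric. Therefore \eqref{eq:K}, \eqref{eq:DS} and \eqref{eq:weak} give
\[
(DS(y)k)_t=\langle(\Id-A)^{-1}I(\sigma(z),k),K_t\rangle=\langle I(\sigma(z),k),q^t\rangle=\iou\sigma(z)q^t\,dk.
\]
By Lemma \ref{lem:mu}, the map $Y:\cac^\alpha\to\co$ is of class $C^1$, with
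\[
DY(x)h=G_M(x)(h-h_0)+\varphi'(N(x))\Big(\iou\mu\,dh\Big)(x-x_0).
\]
Hence $z=S\circ Y$ is of class $C^1$, and the chain rule gives the announced representation with
\begin{equation}\label{eq:Phi}
\Phi^t=G_M(x)\,\sigma(z)q^t+\lambda_t\,\mu,\qquad
\lambda_t=\varphi'(N(x))\,\langle I(\sigma(z),x-x_0),q^t\rangle\in\R.
\end{equation}

By \eqref{eq:K}, the map $t\mapsto q^t$ is continuous in $V$ and $\|q^t\|\le4\|K_t\|\le2$. If $\varphi'(N(x))\ne0$, then $\|I(\sigma(z),x-x_0)\|\le\frac12$ by Lemmas \ref{lem:I} and \ref{lem:osc}. So $|\lambda_t|\le\|\varphi'\|_\infty$ in all cases, and (a) follows from the bound on $\mu$. For (b), note that $q^t-K_t=Aq^t$, so that
\[
\Phi^t-G_M(x)\,\sigma(z)K_t=G_M(x)\,\sigma(z)\,Aq^t+\lambda_t\,\mu.
\]
Here $z$ and $Aq^t$ belong to $\cac^1$ by Lemma \ref{lem:I}, and so does $\mu$ by Lemma \ref{lem:mu}.
\end{proof}

\section{Equations driven by a fractional Brownian motion}\label{sec:fbm}

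Let $B$ be a fractional Brownian motion on $[0,1]$ with Hurst parameter $H\in(0,1)$, and fix $\alpha$ with $\gamma+2/p<\alpha<H$. For every $\beta<H$, the norm $\|B\|_\beta$ has moments of all orders. From now on $z=z(B)$ and $\Phi^t=\Phi^t(B)$.

\smallskip

Let $\ch$ be the completion of the step functions for the inner product $\langle\1_{[0,s]},\1_{[0,t]}\rangle_\ch=E[B_sB_t]$. For $h\in\ch$, the path $(\crr h)_t=\langle h,\1_{[0,t]}\rangle_\ch$ is $H$-H\"older and bounded by $\|h\|_\ch$, by the Cauchy--Schwarz inequality. Any $f\in V$ can be written as $f=-\iou f'_r\,\1_{[0,r]}\,dr$. This Bochner integral defines $f$ as an element of $\ch$, and by \eqref{eq:ibp}
\begin{equation}\label{eq:pair}
\langle f,h\rangle_\ch=\iou f\,d(\crr h).
\end{equation}
The spectral representation of $B$ (see \cite[Section 7.2]{ST}) states that, for some $c_H>0$,
\begin{equation}\label{eq:spectral}
\langle f,g\rangle_\ch=c_H\int_\R\hat f(\tau)\,\overline{\hat g(\tau)}\,|\tau|^{1-2H}\,d\tau
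\end{equation}
whenever $f,g$ are indicators of intervals. By Fubini's theorem this extends to $f,g\in V$. In particular, a nonzero element of $V$ is nonzero in $\ch$.

\smallskip

We denote by $\cd$ the Malliavin derivative, by $\D^{1,2}$ its domain in $L^2(\Omega)$, and by $\delta$ its adjoint, the Skorohod integral. Besides the chain rule, we use three standard facts.
\begin{itemize}
\item[(M1)] If $X_n\to X$ in $L^2(\Omega)$ and $(X_n)$ is bounded in $\D^{1,2}$, then $X\in\D^{1,2}$ and $\cd X_n\to\cd X$ weakly in $L^2(\Omega;\ch)$ \cite[Lemma 1.2.3]{Nu}.
\item[(M2)] The operator $\delta$ is closed. For bounded $X\in\D^{1,2}$ one has $\delta(X\1_{(a,b]})=X(B_b-B_a)-\langle\cd X,\1_{(a,b]}\rangle_\ch$ \cite[Section 1.3]{Nu}.
\item[(M3)] If $X\in\D^{1,2}$ and $Z\subset\R$ is a Borel set of Lebesgue measure zero, then $P(X\in Z,\ \cd X\ne0)=0$. This is the Bouleau--Hirsch criterion \cite[Theorem I.7.1.1]{BH}.
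\end{itemize}

\subsection{Malliavin differentiability}

We pass from the Fr\'echet derivative to the Malliavin derivative by polygonal approximation.

\begin{proposition}\label{prop:D}
For every $t\in[0,1]$ we have $z_t\in\D^{1,2}$ and $\cd z_t=\Phi^t$.
\end{proposition}

\begin{proof}
Let $\pi_nx$ be the linear interpolation of a path $x$ at the points $i/n$. Recall that $\|\pi_nx\|_\beta\le3\|x\|_\beta$ for $0<\beta<1$. If $x\in\cac^\beta$ with $\beta>\alpha$, then $\pi_nx-x$ is bounded in $\cac^\beta$ and tends to $0$ uniformly, hence also in $\cac^\alpha$. This applies to $\crr h$ for $h\in\ch$, and almost surely to $B$.

The variables $X_n=z_t(\pi_nB)$ are bounded by $1$, so they converge to $z_t$ in $L^2(\Omega)$. By Theorem \ref{thm:Phi}, $X_n$ is a $C^1$ function of $(B_{i/n})_{1\le i\le n}$ whose gradient has polynomial growth. Thus $X_n\in\D^{1,2}$ and
\[
\langle\cd X_n,h\rangle_\ch=Dz_t(\pi_nB)\,\pi_n\crr h,\qquad h\in\ch.
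\]
By \eqref{eq:ibp} and Theorem \ref{thm:Phi}(a), this is at most $C(1+\|B\|_\alpha^{2p-1})\|h\|_\ch$ in absolute value, so (M1) applies. Moreover, it converges almost surely, and by domination in $L^2(\Omega)$, to $Dz_t(B)\,\crr h$, which equals $\langle\Phi^t,h\rangle_\ch$ by \eqref{eq:pair}. Since $\ch$ is separable, this identifies the weak limit $\cd z_t$ with $\Phi^t$.
\end{proof}

\subsection{Stratonovich and Skorohod integrals}

The following decomposition completes the proof of Theorem \ref{thm:main}, part (2). It is known for general integrands \cite{AN}, but here the usual computation with Riemann sums gives it directly.

\begin{proposition}\label{prop:strato}
Let $H>1/2$ and $t\in[0,1]$. The process $u=K_t\,\sigma(z)$ is Stratonovich and Skorohod integrable, and
\begin{equation}\label{eq:trace}
\iou u\,dB=\iou u\circ dB=\delta(u)+H(2H-1)\iou\!\!\iou\cd_su_\xi\,|\xi-s|^{2H-2}\,ds\,d\xi,
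\end{equation}
the double integral being absolutely convergent.
\end{proposition}

\begin{proof}
Extend $B$ continuously to $\R$ and let $B^\varepsilon_s$ be its average over $[s-\varepsilon,s+\varepsilon]$. The Stratonovich integral is by definition the limit in probability of $\iou u\,dB^\varepsilon$ as $\varepsilon\to0$. Since $u\in V$ and $B^\varepsilon\to B$ uniformly on $[0,1]$, the first equality follows from \eqref{eq:ibp}.

For $H>1/2$, bounded measurable functions belong to $\ch$ and
\[
\langle f,g\rangle_\ch=H(2H-1)\iou\!\!\iou f_s\,g_\xi\,|\xi-s|^{2H-2}\,ds\,d\xi
\]
(see \cite[Section 5.1]{Nu}). Set $t_i=i/n$ and $u^n=\sum_{i=0}^{n-1}u_{t_i}\1_{(t_i,t_{i+1}]}$. By (M2),
\[
\delta(u^n)=\sum_{i=0}^{n-1}u_{t_i}(B_{t_{i+1}}-B_{t_i})-H(2H-1)\iou\!\!\iou\cd_su^n_\xi\,|\xi-s|^{2H-2}\,ds\,d\xi.
\]
Since $\|u\|\le C$, we have $u^n\to u$ uniformly and boundedly, hence in $L^2(\Omega;\ch)$. The Riemann sums converge to $\iou u\,dB$, and summation by parts bounds them by $C\|B\|_\infty$. Finally, $\cd_su_\xi=K(t,\xi)\sigma'(z_\xi)\Phi^\xi_s$ is continuous in $(s,\xi)$ and bounded by $C(1+\|B\|_\alpha^{2p-1})$, by Theorem \ref{thm:Phi}(a). So both terms on the right-hand side converge in $L^2(\Omega)$, by dominated convergence. As $\delta$ is closed, $u$ belongs to its domain and \eqref{eq:trace} holds.
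\end{proof}

\begin{remark}
The step approximations of $u$ and of $z$ converge uniformly together with their Malliavin derivatives, under a square integrable bound. Hence both processes also belong to the space $\D^{1,2}(|\ch|)$ used in \cite{AN,QT}.
\end{remark}

\subsection{Existence of a density}

Part (3) of Theorem \ref{thm:main} is a particular case of our last result, in which $\sigma$ is allowed to vanish.

\begin{theorem}\label{thm:density}
Let $H\in(0,1)$ and $t\in(0,1)$. Then $\|\cd z_t\|_\ch>0$ almost surely on the event $\{G_M(B)\sigma(z_t)\ne0\}$. Consequently, the restriction of the law of $z_t$ to $\{r\in\R:\ r\ne0,\ \sigma(r)\ne0\}$ is absolutely continuous.
\end{theorem}

\begin{proof}
By \eqref{eq:K}, the derivative of $K_t$ jumps by $-1$ at $t$. Since $\sigma(z)\in\cac^1$, Theorem \ref{thm:Phi}(b) shows that the one-sided derivatives of $s\mapsto\Phi^t_s$ at $s=t$ satisfy
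\[
(\Phi^t)'(t+)-(\Phi^t)'(t-)=-G_M(B)\,\sigma(z_t).
\]
On the event under consideration, $\Phi^t$ is therefore not the zero function. Proposition \ref{prop:D} and \eqref{eq:spectral} give $\|\cd z_t\|_\ch>0$.

Now let $Z$ be a Borel subset of $\{r\ne0:\sigma(r)\ne0\}$ with Lebesgue measure zero. If $z_t\in Z$, then $\sigma(z_t)\ne0$, and also $G_M(B)\ne0$ by \eqref{eq:main}. Hence $P(z_t\in Z)=P(z_t\in Z,\ \cd z_t\ne0)$, which is zero by (M3).
\end{proof}

\end{document}
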